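\documentclass[10pt]{article}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[text={6.5in,9.5in},centering,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{A short proof of the persistence theorem for embedded eigenvalues\\ of the planar bilaplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Derks, Maad Sasane and Sandstede proved that the small perturbations of a radial potential which preserve a simple embedded eigenvalue of the planar bilaplacian form a smooth manifold of infinite dimension and codimension. Their proof uses exponential dichotomies for an ill-posed evolution equation. We give a short proof in which Rellich's lemma reduces the eigenvalue problem to a compact perturbation of the inclusion of a fixed subspace into a Hilbert space. The argument extends to nonradial potentials, provided the eigenfunction has no zeros on the boundary of the disk that supports the perturbations.
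\end{abstract}

\section{Introduction}

An isolated eigenvalue of a selfadjoint operator survives small perturbations, whereas an eigenvalue inside the essential spectrum usually does not. In quantum mechanics, this is the decay of a bound state into radiation. To keep the eigenvalue, one expects to need one condition on the perturbation for each channel into which the state can radiate. The perturbations that keep it should therefore form a manifold whose codimension is the multiplicity of the continuous spectrum.

For finite multiplicity, such results were obtained for the bilaplacian on a cylinder in \cite{DMS08}, in an abstract setting by Agmon, Herbst and Maad Sasane \cite{AHM}, and for systems of ordinary differential equations in \cite{MP,MT}. Less is known when the multiplicity is infinite. Large families of perturbations that keep an eigenvalue of a Schr\"odinger operator are constructed in \cite[Section~8]{AHM}, but the set of all such perturbations is not determined there. For the planar bilaplacian, that set was described by Derks, Maad Sasane and Sandstede \cite{DMS11}. Theirs is the only proof of this result that we know of, and our aim is to give a simpler one.

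The setting is as follows. Let $0<r_0\le r_1$, put $B:=B_{r_1}(0)\subset\R^2$, and write $(r,\varphi)$ for polar coordinates. Given a radial potential $\theta\in C_0^\infty(B_{r_0}(0);\R)$, consider $\cL:=\Delta^2+\theta$ in $L^2(\R^2)$ with domain $H^4(\R^2)$. The first hypothesis is
\begin{enumerate}
\item[(A1)] $\lambda_0>0$ is a simple eigenvalue of $\cL$.
\end{enumerate}
Let $u_*$ be a real eigenfunction for $\lambda_0$. It is smooth by elliptic regularity. It is also radial, since every rotation maps $u_*$ to $\pm u_*$ and is the square of another rotation. The second hypothesis is
\begin{enumerate}
\item[(A2)] $u_*(r_1)\ne0$.
\end{enumerate}
An example is discussed in \cite[Lemma~1]{DMS11}. The perturbations are the real functions in
\[
\cR:=L^2([0,r_1],H^{1/2}(S^1),r\,dr),
\]
extended by zero outside $B$. As $\cR\subset L^2(B)$ and the restriction $H^4(\R^2)\to C(\overline B)$ is compact, $\theta+\rho$ is a relatively compact perturbation of $\Delta^2$ for each $\rho\in\cR$. Thus $\cL+\rho$ is selfadjoint on $H^4(\R^2)$ with essential spectrum $[0,\infty)$, and all its positive eigenvalues are embedded.

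\begin{Thm}[Derks, Maad Sasane and Sandstede]\label{T:main}
Under the hypotheses (A1) and (A2), there are $\delta>0$ and a neighbourhood $\cO$ of $0$ in $\cR$ such that
\[
\cR_{emb}:=\{\rho\in\cO;\ \cL+\rho\text{ has an embedded eigenvalue in }(\lambda_0-\delta,\lambda_0+\delta)\}
\]
is a smooth submanifold of $\cR$ whose dimension and codimension are both infinite.
\end{Thm}

The proof in \cite{DMS11} treats $r$ as an evolution variable. It constructs exponential dichotomies near $r=0$ and near $r=\infty$ in different function spaces and matches them at $r=r_1$. This requires estimates for Bessel functions and for adjoint solutions that are uniform in the angular mode.

We replace all of this by two observations. First, if $u$ is an eigenfunction with eigenvalue $\mu^2$, where $\mu>0$, then $(\Delta-\mu)u$ is a square-integrable solution of the Helmholtz equation outside $B$, and so it vanishes there. This support condition does not depend on $\mu$ or $\rho$. It defines a fixed subspace of $\cR$ of infinite codimension, on which the eigenvalue problem has the form ``identity plus compact''. Second, the derivative of the equation with respect to $\rho$ is multiplication by $u_*$. Cutting a function off so that it satisfies the support condition produces an error near $\partial B$, where we can divide by $u_*$. This yields the surjectivity needed for the implicit function theorem.

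The ingredients have precedents. The factorization of $\Delta^2-\mu^2$, the exclusion of its oscillatory solutions and Lyapunov--Schmidt reduction all appear in \cite{DMS11}. Using Rellich's lemma \cite{Rel} to pass to compactly supported functions is standard for nonradiating sources and transmission eigenvalues; see, for instance, \cite{HKOP}. The splitting into oscillatory and evanescent factors also underlies the embedded eigenvalues in \cite{Shi}. Producing a potential by dividing by an eigenfunction goes back to von Neumann and Wigner \cite{vNW}; compare also \cite[Section~8]{AHM}. Proving surjectivity from a Fredholm property and a density statement is customary in transversality arguments such as those of \cite{Uhl}.

Section~\ref{S:disk} reformulates the eigenvalue problem, and Section~\ref{S:linear} studies its linearization. Theorem~\ref{T:main} is proved in Section~\ref{S:LS}. Section~\ref{S:concl}, which is not needed for the proof, treats two extensions proposed in \cite{DMS11}.

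\section{Formulation on the disk}\label{S:disk}

Since the operators have real coefficients, we work with spaces of real functions. We identify $H_0^1(B)$ with the space of functions in $H^1(\R^2)$ that vanish outside $B$. In terms of angular Fourier coefficients, the norm of the Hilbert space $\cR$ is given by
\begin{equation}\label{E:norm}
\|\rho\|_{\cR}^2=2\pi\sum_{k\in\mathbb Z}(1+k^2)^{1/2}\int_0^{r_1}|\widehat\rho_k(r)|^2\,r\,dr .
\end{equation}

\begin{Lem}\label{L:space}
The inclusion $\cR\subset L^2(B)$ is continuous, and $H_0^1(B)$ is compactly embedded in $\cR$. Moreover, $\|a\rho\|_{\cR}\le C\|a\|_{C^1(\overline B)}\|\rho\|_{\cR}$ for all $a\in C^1(\overline B)$ and $\rho\in\cR$.
\end{Lem}

\begin{proof}
The first claim is clear from \eqref{E:norm}. Since $|\partial_\varphi w|\le r_1|\nabla w|$ in $B$, the Cauchy--Schwarz inequality gives
\[
\|w\|_{\cR}^2\le C\|w\|_{L^2}\|w\|_{H^1},\qquad w\in H_0^1(B).
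\]
A bounded sequence in $H_0^1(B)$ has a subsequence that converges in $L^2(B)$, and by this inequality the subsequence converges in $\cR$. Finally, multiplication by $a(r,\cdot)$ has norm at most $C\|a\|_{C^1(\overline B)}$ on $L^2(S^1)$ and on $H^1(S^1)$, hence also on $H^{1/2}(S^1)$ by interpolation. Integration in $r$ gives the last claim.
\end{proof}

For $\mu>0$, let $G_\mu:=(\Delta-\mu)^{-1}$ and $G:=G_1$. By the Fourier transform, $G_\mu$ is an isomorphism from $H^m(\R^2)$ onto $H^{m+2}(\R^2)$ for every $m$. It depends smoothly on $\mu$ in operator norm, because inversion of operators is smooth. We introduce the closed subspace
\[
X:=\{f\in\cR;\ Gf=0\text{ outside }B\}
\]
of $\cR$, and look for eigenfunctions of the form $u=G_\mu Gf$ with $f\in X$. Using $\Delta^2-\mu^2=(\Delta+\mu)(\Delta-\mu)$, we set
\begin{equation}\label{E:T}
T(\mu,\rho)f:=(\cL+\rho-\mu^2)G_\mu Gf=f+(\mu+1)Gf+(\theta+\rho)G_\mu Gf .
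\end{equation}
The operator $G$ maps $X$ boundedly into $H_0^1(B)$, and $G_\mu G$ maps $X$ boundedly into $H^4(\R^2)$, hence by restriction into $C^1(\overline B)$. By Lemma~\ref{L:space}, $T(\mu,\rho):X\to\cR$ is therefore bounded, and it depends smoothly on $(\mu,\rho)\in(0,\infty)\times\cR$ in operator norm. The next lemma shows that no eigenfunctions are lost.

\begin{Lem}\label{L:reduction}
For $\mu>0$ and $\rho\in\cR$, the map $f\mapsto G_\mu Gf$ is a bijection from $\ker T(\mu,\rho)$ onto $\ker(\cL+\rho-\mu^2)$.
\end{Lem}

\begin{proof}
The map is injective, and by \eqref{E:T} it sends the first kernel into the second. Conversely, let $u\in H^4(\R^2)$ satisfy $(\cL+\rho-\mu^2)u=0$. Then $w:=(\Delta-\mu)u\in H^2(\R^2)$ solves
\[
(\Delta+\mu)w=-(\theta+\rho)u ,
\]
and the right-hand side vanishes for $r>r_1$. Rellich's lemma states that then $w=0$ for $r>r_1$, and we recall the reason. In this region each Fourier coefficient of $w$ solves Bessel's equation in the variable $z=\sqrt\mu\,r$. By \cite[(9.2.1), (9.2.2)]{AS}, with $\gamma_k=k\pi/2+\pi/4$,
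\[
\widehat w_k(r)=\alpha J_k(z)+\beta Y_k(z)=\sqrt{\frac{2}{\pi z}}\,\bigl(\alpha\cos(z-\gamma_k)+\beta\sin(z-\gamma_k)\bigr)+O(z^{-3/2})
\]
as $z\to\infty$ with $k$ fixed. This belongs to $L^2((r_1,\infty),r\,dr)$ only if $\alpha=\beta=0$.

Thus $w\in H_0^1(B)$, and Lemma~\ref{L:space} shows that
\[
f:=(\Delta-1)w=-(\mu+1)w-(\theta+\rho)u
\]
lies in $\cR$. Since $Gf=w$, we have $f\in X$ and $u=G_\mu Gf$. By \eqref{E:T}, $T(\mu,\rho)f=0$.
\end{proof}

\section{The linearized problem}\label{S:linear}

Let $\mu_0:=\sqrt{\lambda_0}$ and $T_0:=T(\mu_0,0)$. Then
\begin{equation}\label{E:K}
T_0f=f+Kf,\qquad Kf:=(\mu_0+1)Gf+\theta\,G_{\mu_0}Gf .
\end{equation}
The operator $K$ is bounded from $X$ into $H_0^1(B)$, so $K:X\to\cR$ is compact. By (A1) and Lemma~\ref{L:reduction}, the kernel of $T_0$ is spanned by the element $f_*\in X$ with $G_{\mu_0}Gf_*=u_*$. Let $X_0$ be the orthogonal complement of $f_*$ in $X$, and define the smooth map
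\[
F:(0,\infty)\times X_0\times\cR\to\cR,\qquad F(\mu,g,\rho):=T(\mu,\rho)(f_*+g).
\]
It vanishes at $(\mu_0,0,0)$. At this point, its derivative with respect to $\rho$ is multiplication by $u_*$, and its derivative with respect to $(\mu,g)$ is
\[
A:\R\times X_0\to\cR,\qquad A(\nu,g)=\nu\,\partial_\mu T(\mu_0,0)f_*+T_0g .
\]
Note that $\Ran T_0=T_0X_0\subset\Ran A$.

\begin{Lem}\label{L:A}
The operator $A$ is injective, and its range is closed and has infinite codimension in $\cR$.
\end{Lem}

\begin{proof}
By \eqref{E:T} and the selfadjointness of $\cL$, we have in $L^2(\R^2)$
\[
\langle T(\mu,0)f,u_*\rangle=(\mu_0^2-\mu^2)\langle G_\mu Gf,u_*\rangle,\qquad f\in X,
\]
and therefore $\langle A(\nu,g),u_*\rangle=-2\mu_0\nu\|u_*\|_{L^2}^2$. Hence $A(\nu,g)=0$ implies $\nu=0$, and then $g\in X_0\cap\ker T_0=\{0\}$.

If $f\in X$, then $Gf$ has compact support, so for every unit vector $\omega\in\R^2$
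\[
\int f\,e^{x\cdot\omega}\,dx=\int (Gf)\,(\Delta-1)e^{x\cdot\omega}\,dx=0 .
\]
The functions $e^{x\cdot\omega}$ are linearly independent on $B$, and so they define linearly independent functionals on $\cR\supset C_0^\infty(B)$. Thus $X$ has infinite codimension in $\cR$.

By \eqref{E:K}, $T_0$ is the restriction to $X$ of the Fredholm operator $I+K\Pi$ on $\cR$, where $\Pi$ is the orthogonal projection onto $X$. This operator has a finite-dimensional kernel $N$, and it induces an isomorphism from $\cR/N$ onto a closed subspace of $\cR$. As $X+N$ is closed and of infinite codimension, so is its image $\Ran T_0$. The same is true of $\Ran A$, which is the sum of $\Ran T_0$ and a line.
\end{proof}

We show next that the directions missing from $\Ran T_0$ are supplied by varying the potential. This is where (A2) is used.

\begin{Lem}\label{L:onto}
We have $\Ran T_0+u_*\cR=\cR$. Furthermore, the space $\{\rho\in\cR;\ u_*\rho\in\Ran T_0\}$ has infinite dimension.
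\end{Lem}

\begin{proof}
Put $Z:=\Ran T_0+u_*\cR$. We first prove that $Z$ is closed. By (A2), there is an annulus $\Omega=\{r_2<r<r_1\}$, with $0<r_2<r_1$, such that $u_*$ has no zeros in $\overline\Omega$. Choose $\chi\in C_0^\infty(B)$ equal to $1$ near $\{r\le r_2\}$. Then $1-\chi=u_*a$ on $\overline B$ for some $a\in C^1(\overline B)$. For $h\in\cR$, let
\[
Sh:=(\Delta-1)(\chi Gh)=\chi h+Eh,\qquad Eh:=2\nabla\chi\cdot\nabla Gh+(\Delta\chi)Gh .
\]
The operator $E$ is bounded from $\cR$ into $H_0^1(B)$, hence compact on $\cR$. Since $GSh=\chi Gh$ vanishes outside $B$, the operator $S$ maps $\cR$ boundedly into $X$. By \eqref{E:K},
\[
T_0Sh+u_*ah=h+(E+KS)h .
\]
As $E+KS$ is compact, this shows that $Z$ contains a closed subspace of $\cR$ of finite codimension. Hence $Z$ is closed.

We now prove that $Z$ is dense. The function $u_*(r)$ is a nontrivial solution of a fourth-order linear differential equation that is regular on $(0,\infty)$, so its zeros in $(0,\infty)$ are isolated. Multiplication by $u_*$ is therefore injective on $\cR$. It is also selfadjoint on $\cR$ by \eqref{E:norm}, because $u_*$ is real and radial. Its range $u_*\cR$ is thus dense, and we conclude that $Z=\cR$.

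Finally, for $\phi\in C_0^\infty(\Omega)$, the functions
\[
f:=(\Delta-1)(\Delta-\mu_0)\phi\in X,\qquad \rho:=\frac{(\cL-\lambda_0)\phi}{u_*}\in C_0^\infty(\Omega)
\]
satisfy $u_*\rho=T_0f$. If $\rho=0$, then $\phi$ is a multiple of $u_*$ by (A1), and so $\phi=0$ by (A2). The linear map $\phi\mapsto\rho$ is therefore injective, which proves the second claim.
\end{proof}

\section{Lyapunov--Schmidt reduction}\label{S:LS}

By Lemma~\ref{L:reduction}, each zero $(\mu,g,\rho)$ of $F$ gives an eigenvalue $\mu^2$ of $\cL+\rho$. We need the following local converse.

\begin{Lem}\label{L:local}
There is a constant $C$ with the following property. If $(\mu,\rho)$ is sufficiently close to $(\mu_0,0)$ and $\mu^2$ is an eigenvalue of $\cL+\rho$, then $F(\mu,g,\rho)=0$ for some $g\in X_0$ with $\|g\|_{\cR}\le C(|\mu-\mu_0|+\|\rho\|_{\cR})$.
\end{Lem}

\begin{proof}
By Lemma~\ref{L:A} and the open mapping theorem, $T_0=A(0,\cdot)$ is bounded below on $X_0$. Hence there is $c>0$ such that $\|T(\mu,\rho)g\|_{\cR}\ge c\|g\|_{\cR}$ for all $g\in X_0$ and all $(\mu,\rho)$ near $(\mu_0,0)$. By Lemma~\ref{L:reduction}, the kernel of $T(\mu,\rho)$ contains a nonzero element. This element cannot lie in $X_0$, so after scaling it equals $f_*+g$ with $g\in X_0$. Then
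\[
c\|g\|_{\cR}\le\|T(\mu,\rho)g\|_{\cR}=\|(T(\mu,\rho)-T_0)f_*\|_{\cR},
\]
and the estimate follows from the smoothness of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $Q$ be the orthogonal projection of $\cR$ onto $\Ran A$. By Lemma~\ref{L:A}, $A$ is an isomorphism onto $\Ran Q$, and $\ker Q$ has infinite dimension. The implicit function theorem provides open neighbourhoods $\mathcal U$ of $(\mu_0,0)$ in $(0,\infty)\times X_0$ and $\cO$ of $0$ in $\cR$ such that, for each $\rho\in\cO$, the equation
\[
QF(\mu,g,\rho)=0
\]
has exactly one solution $(\mu(\rho),g(\rho))$ in $\mathcal U$. This solution is smooth in $\rho$ and equals $(\mu_0,0)$ at $\rho=0$.

Choose $\delta\in(0,\lambda_0)$ and shrink $\cO$ so that, whenever $\rho\in\cO$ and $\mu^2\in(\lambda_0-\delta,\lambda_0+\delta)$ is an eigenvalue of $\cL+\rho$, Lemma~\ref{L:local} applies and gives a pair $(\mu,g)\in\mathcal U$. With $\delta$ fixed, shrink $\cO$ again so that $|\mu(\rho)^2-\lambda_0|<\delta$ on $\cO$. By Lemmas~\ref{L:reduction} and~\ref{L:local}, $\cR_{emb}$ is then exactly the zero set of the smooth map
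\[
\Gamma:\cO\to\ker Q,\qquad \Gamma(\rho):=(I-Q)F(\mu(\rho),g(\rho),\rho).
\]
Since $(I-Q)A=0$, the chain rule gives
\[
\Gamma'(0)\rho=(I-Q)(u_*\rho).
\]
As $I-Q$ vanishes on $\Ran T_0$, Lemma~\ref{L:onto} shows that $\Gamma'(0)$ maps $\cR$ onto $\ker Q$ and that its kernel has infinite dimension. The orthogonal complement $\mathcal M$ of this kernel is mapped isomorphically onto $\ker Q$, so it has infinite dimension as well. By the implicit function theorem, after a last reduction of $\cO$, the set $\cR_{emb}$ is the graph of a smooth map from an open neighbourhood of $0$ in $\ker\Gamma'(0)$ into $\mathcal M$. This proves the theorem.
\end{proof}

\begin{Rem}
The proof does not use the selfadjointness of $\cL+\rho$ for $\rho\ne0$, and it also covers complex perturbations. In that case one complexifies $\cR$, $X$ and $X_0$, keeps $\mu$ real, and regards the spaces as real Hilbert spaces when defining $Q$ and applying the implicit function theorem.
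\end{Rem}

\section{Conclusions and open problems}\label{S:concl}

The last section of \cite{DMS11} suggests that $\cR$ can be replaced by the space of $H^{1/2}$ functions supported in the disk, and that the radial symmetry of $\theta$ can be dropped. Our proof gives both extensions, provided (A2) is imposed on the whole circle $\partial B$. The one additional tool is Protter's unique continuation theorem \cite{Pro}, in the following special case: if $V$ is bounded, then a smooth solution of $\Delta^2v+Vv=0$ on a connected open set that vanishes on a nonempty open subset vanishes identically.

\begin{Thm}\label{T:nonradial}
Let $\theta\in C_0^\infty(B;\R)$, not necessarily radial. Assume that (A1) holds and that $u_*$ has no zeros on $\partial B$. Then the conclusion of Theorem~\ref{T:main} holds. It also holds with $\cR$ replaced by $\{\rho\in H^s(\R^2);\ \supp\rho\subset\overline B\}$ for any $s\in[0,1)$.
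\end{Thm}

\begin{proof}
Let $\cR$ denote any of these spaces. Lemma~\ref{L:space} holds for the new ones as well. Compactness follows from $\|w\|_{H^s}\le\|w\|_{L^2}^{1-s}\|w\|_{H^1}^s$. For the product estimate, extend $a$ to a $C^1$ function on $\R^2$ of comparable norm and interpolate between $L^2(\R^2)$ and $H^1(\R^2)$. Moreover, $C_0^\infty(B)$ is dense in $\cR$. For the new spaces this follows by dilation and mollification. For the original space, truncate the Fourier series and approximate each coefficient by functions in $C_0^\infty(0,r_1)$.

Apart from Lemma~\ref{L:space}, the form of the norm and the radial symmetry were used only to prove that the space $Z$ in Lemma~\ref{L:onto} is dense. So let $\ell$ be a bounded linear functional on $\cR$ that vanishes on $Z$. Its restriction to $C_0^\infty(B)$ is a distribution $v$ on $B$. For every $\phi\in C_0^\infty(B)$, the space $Z$ contains $u_*\phi$ and $(\cL-\lambda_0)\phi=T_0(\Delta-1)(\Delta-\mu_0)\phi$. Hence $u_*v=0$ and $(\cL-\lambda_0)v=0$ in $B$. By elliptic regularity $v$ is smooth, and it vanishes on the annulus $\Omega$. Unique continuation gives $v=0$, so $\ell=0$ and $Z$ is dense.
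\end{proof}

Two restrictions remain. If $u_*$ has zeros on $\partial B$, then the division in Lemma~\ref{L:onto} is not possible, and we do not know whether $\cR_{emb}$ is still a manifold. In addition, Lemma~\ref{L:reduction} depends on the compact support of $\theta+\rho$. The argument therefore does not settle the question, also raised in \cite{DMS11}, of whether suitable decay of the potentials is enough.

\end{document}
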